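\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathbf{W}_{1,p}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capp}{\mathrm{cap}_p}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness and non-uniqueness of entire solutions]{Sharp ranges of uniqueness for entire solutions to quasilinear equations of $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniqueness of $\A$-superharmonic solutions to
\[
-\dv\A(x,\nabla u)=\sigma,\quad u\ge0\quad\text{in }\RR^n,\qquad \liminf_{|x|\to\infty}u=0,
\]
where $1<p<n$, $\A$ has growth of order $p$ but need not be homogeneous, and $\sigma\geq 0$ is a locally finite measure that does not charge sets of zero $p$-capacity. Phuc and Verbitsky asked whether all solutions coincide. We show that they need not, and find sharp ranges in which they do.

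Uniqueness holds for all strictly monotone operators if and only if $p\ge n-1$. For $p\ge2$, it holds for all strongly monotone operators if and only if $p\ge n-2$. For $p\le2$, it holds for all uniformly elliptic operators if and only if $p\ge2-2/n$. Below $2-2/n$ it fails even for a variational operator that is independent of $x$, smooth for $\xi\ne0$, and has flux arbitrarily close to that of the $p$-Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with uniqueness for the problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\dv\A(x,\nabla u)=\sigma,\quad u\ge0\quad\text{in }\RR^n,\\[2pt]
\displaystyle\liminf_{|x|\to\infty}u=0,
\end{array}\right.
\end{equation}
where $1<p<n$ and $\sigma\ge0$ is a locally finite measure. The field $\A$ satisfies the usual growth and monotonicity conditions of order $p$, and solutions are $\A$-superharmonic functions (see Sec.~\ref{S2}).

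Suppose that $\sigma\ll\capp$, that is, $\sigma$ vanishes on sets of zero $p$-capacity. Phuc and Verbitsky \cite{PV} proved that \eqref{P}, when solvable, has a minimal solution, and that this is the only \emph{reachable} solution. They also showed that there is no other solution if $\sigma$ is finite or if the solutions tend to zero at infinity, and that any solution with suitably integrable gradient is the minimal one. They left open whether \emph{every} solution is the minimal one; see the discussion after \cite[Theorem 3.7]{PV}.

We answer this question in the negative, and we identify the ranges of $p$ in which the answer is positive. These depend on the kind of monotonicity assumed.
\begin{itemize}
\item For \emph{strictly monotone} operators, which form the class considered in \cite{PV}, uniqueness holds for all $\A$ and all $\sigma\ll\capp$ if and only if $p\ge n-1$.
\item For \emph{strongly monotone} operators and $p\ge2$, it holds if and only if $p\ge n-2$.
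\item For \emph{uniformly elliptic} operators it holds if
\begin{equation}\label{range}
|p-2|\,(n-1-p)\le p(p-1).
\end{equation}
For $p\le2$ this condition reads $p\ge2-2/n$, and it is also necessary.
\end{itemize}
Since \eqref{range} holds for all $p\ge2$ when $n\le10$, the uniformly elliptic case is completely settled in these dimensions. The uniqueness statements, including the endpoints, are proved in Sec.~\ref{S3}. The counterexamples are given in Sections \ref{S4} and \ref{S5}.

Our main example is Theorem \ref{T5}. For $1<p<2-2/n$ it gives two locally bounded solutions of \eqref{P} with $\A=\nabla F(\xi)$. Here $F$ is smooth away from the origin, $D^2F\approx|\xi|^{p-2}I$, and $\nabla F$ is as close as we wish to $|\xi|^{p-2}\xi$. So the failure of uniqueness is due neither to rough coefficients nor to singular data.

In bounded domains, renormalized solutions with finite data $\sigma\ll\capp$ are unique for every strictly monotone operator \cite{BB,DMOP}. Uniqueness for arbitrary finite measures was recently proved by Hara \cite{Ha} for the $p$-Laplacian, and by De Filippis, Kuusi and Mingione \cite{DKM} for strongly monotone, asymptotically homogeneous operators with $p>2$. The obstruction found here is of a different kind and is located at infinity. A solution of \eqref{P} may stay large on a thin tube that goes to infinity, and the difference of two solutions may be carried along such a tube.

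The uniqueness proof starts from the test functions used in \cite{PV}. We combine them with Sobolev inequalities on well-chosen spheres, a method developed for non-uniformly elliptic equations by Bella and Sch\"affner \cite{BS} and by Hirsch and Sch\"affner \cite{HS}. Counterexamples concentrated near a line are also familiar from that theory \cite{FSS}. In our setting the degenerate weight cannot be prescribed, since it has to be generated by a superharmonic function. In Sec.~\ref{S5} we also use Moser's logarithmic test function \cite{Mo}.

We do not know whether \eqref{range} is sharp for $p>2$ and $n\ge11$. Our examples are not homogeneous in $\xi$, and we make no claim about the $p$-Laplacian itself outside the range \eqref{range}.

\section{$\A$-superharmonic functions}\label{S2}

Throughout, $\A\colon\RR^n\times\RR^n\to\RR^n$ is a Carath\'eodory function such that, for a.e. $x$ and all $\xi\ne\xi'$,
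\begin{equation}\label{A1}
\begin{gathered}
\A(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad|\A(x,\xi)|\le\beta|\xi|^{p-1},\\
[\A(x,\xi)-\A(x,\xi')]\cdot(\xi-\xi')>0.
\end{gathered}
\end{equation}
For $p\ge2$, we call $\A$ \emph{strongly monotone} if in addition
\begin{equation}\label{A2}
[\A(x,\xi)-\A(x,\xi')]\cdot(\xi-\xi')\ge\alpha|\xi-\xi'|^p.
\end{equation}
For any $p$, we call it \emph{uniformly elliptic} if
\begin{equation}\label{A3}
\begin{aligned}
{[\A(x,\xi)-\A(x,\xi')]}\cdot(\xi-\xi')&\ge\alpha(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|\A(x,\xi)-\A(x,\xi')|&\le\beta(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.
\end{aligned}
\end{equation}

We refer to \cite{HKM} and \cite[Sec.~2]{PV} for $\A$-superharmonic functions. If $u$ is one, then each $T_ku=\min\{u,k\}$ is a supersolution in $W^{1,p}_{\rm loc}$. We put $Du=\lim_k\nabla T_ku$, and call $-\dv\A(x,Du)$ the Riesz measure of $u$. A solution of \eqref{P} is a nonnegative $\A$-superharmonic function with Riesz measure $\sigma$ and lower limit zero at infinity.

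The minimum of two supersolutions is a supersolution. The Riesz measure of a supersolution in $W^{1,p}_{\rm loc}$ is $\ll\capp$. We write $B_r=B(0,r)$, $S_r=\partial B_r$, $p'=p/(p-1)$, and
\[
\W\sigma(x)=\int_0^\infty\Big(\frac{\sigma(B(x,r))}{r^{n-p}}\Big)^{\frac1{p-1}}\frac{dr}r.
\]

\begin{proposition}\label{known}
Assume \eqref{A1}. The constants below depend only on $n,p,\alpha,\beta$.

{\rm (i)} {\rm(\cite{KM2,PV1})} Problem \eqref{P} is solvable if and only if $\W\sigma\not\equiv\infty$. Every solution satisfies $C^{-1}\W\sigma\le u\le C\,\W\sigma$.

{\rm (ii)} {\rm(\cite[Theorems 3.6, 3.7]{PV})} If $\sigma\ll\capp$ and \eqref{P} is solvable, then it has a minimal solution. This solution lies below every solution with datum $\tilde\sigma\ge\sigma$.

{\rm (iii)} {\rm(Weak Harnack and Caccioppoli inequalities; see \cite[Theorem 7.46]{HKM})} If $u\ge0$ is $\A$-superharmonic in $B_8$, then
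\[
\int_{B_3}(u^{p-1}+|Du|^{p-1})\,dx\le C(\inf_{B_1}u)^{p-1}.
\]

{\rm (iv)} {\rm(\cite[Theorem 1.17]{KM1}, \cite{TW})} A locally bounded sequence of nonnegative $\A$-superharmonic functions with Riesz measure $\sigma$ has a subsequence that converges a.e. to an $\A$-superharmonic function with Riesz measure $\sigma$.
\end{proposition}

Testing the supersolution $T_tu$ with $(t-u)_+$ times a cutoff function, we obtain from (iii) that
\begin{equation}\label{trunc}
\int_{B_2\cap\{u<t\}}|Du|^p\,dx\le Ct\,(\inf_{B_1}u)^{p-1},\qquad t>0.
\end{equation}

Given two solutions $u,v$ of \eqref{P}, we set
\[
w=u-v,\quad Dw=Du-Dv,\quad J=\A(x,Du)-\A(x,Dv),\quad\E=J\cdot Dw\ge0,
\]
and
\[
\D(r,k)=\sup_{k\le a<b}\ \frac1{b-a}\int_{B_r\cap\{a<w<b\}}\E\,dx.
\]

\begin{lemma}\label{flux}
If $\sigma\ll\capp$, then for every $k$ and $r>0$,
\[
\D(r,k)\le\int_{S_R\cap\{w>k\}}|J|\qquad\text{for a.e. }R>r.
\]
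\end{lemma}

\begin{proof}
We follow the computation in \cite[Theorem 3.10]{PV}. Both functions are local renormalized solutions \cite{KKT}. Let $\Theta\ge0$ be Lipschitz with compact support, and let $\chi_N(\tau)=\min\{1,(2-\tau/N)_+\}$. Test both equations with
\[
\chi_N(u)\chi_N(v)\min\{(w-a)_+,b-a\}\,\Theta
\]
and subtract. The terms with $\sigma$ cancel. The terms with $\chi_N'$ are bounded by a multiple of
\[
\frac1N\int\Theta|\nabla T_{2N}u|^p\,dx\le C\int\frac{T_{2N}u}N\,\big(\Theta\,d\sigma+|Du|^{p-1}|\nabla\Theta|\,dx\big)
\]
plus the same expression for $v$. They tend to zero, since $u$ and $v$ are finite quasi-everywhere. Hence
\[
\int_{\{a<w<b\}}\E\,\Theta\,dx\le(b-a)\int_{\{w>k\}}|J||\nabla\Theta|\,dx,\qquad k\le a<b.
\]
Now let $\Theta$ be radial and tend to the indicator of $B_R$.
\end{proof}

\section{Uniqueness for locally finite measure data in $\RR^n$}\label{S3}

\begin{theorem}\label{T3}
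Let $\sigma\ll\capp$, and let $\A$ satisfy \eqref{A1}. Then \eqref{P} has at most one solution in each of the following cases:

{\rm (i)} $p\ge n-1$;

{\rm (ii)} $p\ge\max\{2,n-2\}$, and $\A$ satisfies \eqref{A2};

{\rm (iii)} \eqref{range} holds, and $\A$ satisfies \eqref{A3}.
\end{theorem}

\begin{proof}
Let $u,v$ be two solutions, and put $\psi(\tau)=\min\{(2\tau-1)_+,1\}$.

\medskip
\noindent{\bf Step 1: Reduction.}
It suffices to prove that $\E=0$ a.e. on $\{w>0\}$. Indeed, then $Dw=0$ a.e. on this set. Put $f=\min\{w_+,1\}$. The functions
\begin{equation}\label{approx}
f\cdot\big[1-\psi((u+v)/t)\big]
\end{equation}
belong to $W^{1,p}_{\rm loc}$. By \eqref{trunc}, their gradients tend to zero in $L^p_{\rm loc}$ as $t\to\infty$. So $f$ is constant, and $f\le u$ forces $f=0$. Thus $u\le v$, and by symmetry $u=v$.

\medskip
\noindent{\bf Step 2: Normalization.}
The numbers $u_j=\inf_{B_{2^j}}u$ and $v_j=\inf_{B_{2^j}}v$ decrease to zero. Hence
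\[
\omega_j=2^{-j}+(u_j-u_{j+3})+(v_j-v_{j+3})\quad\text{satisfies}\quad\sum_{j\ge1}\omega_j<\infty.
\]
Fix $j$ and a level $k\ge u_{j+3}$. In the local estimates below, $u,v,w$ stand for
\[
\frac{u(2^jx)-u_{j+3}}{\omega_j},\qquad\frac{v(2^jx)-v_{j+3}}{\omega_j},\qquad\frac{w(2^jx)-k}{\omega_j}.
\]
The rescaled operator has the same structural constants. The quantity $\D$ becomes
\[
\widetilde\D(r,h)=2^{j(p-n)}\omega_j^{1-p}\,\D(2^jr,k+h\omega_j).
\]
Put $z=u+v$ and $G=|Du|+|Dv|$. Then $w\le z$ in $B_8$. Proposition \ref{known}(iii), \eqref{trunc} and Lemma \ref{flux} give
\begin{equation}\label{norm}
\int_{B_3}z^{p-1}\le C,\qquad\int_{B_2\cap\{z<t\}}G^p\le Ct,\qquad X:=\widetilde\D(2,0)\le C.
\end{equation}
Choose a constant $h_0\ge1$ such that $\{z\le h_0\}$ fills at least half of $B_2$. If $f\in W^{1,p}(B_2)$ vanishes on this set, Poincar\'e's inequality gives
\begin{equation}\label{slice}
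\int_1^2\|f\|^p_{W^{1,p}(S_r)}\,dr\le C\int_{B_2}|\nabla f|^p.
\end{equation}
For $f=\psi(z/t)$ with $t\ge2h_0$, the right-hand side is at most $Ct^{1-p}$. Below, $h$ is larger than a suitable constant, and $h_i=2^ih$ for $i\ge0$.

\medskip
\noindent{\bf Step 3: Case (i).}
By \eqref{norm}, \eqref{slice} and Chebyshev's inequality, there is a set of radii $r\in(1,2)$ of positive measure on which, for all $i$,
\[
\|\psi(z/h_i)\|^p_{W^{1,p}(S_r)}\le C2^{\frac{i(p-1)}2}h_i^{1-p},\qquad\int_{S_r\cap\{z\le h_{i+1}\}}G^p\le C2^{\frac{i(p-1)}2}h_i.
\]
Trudinger's inequality on $S_r$ (Morrey's if $p>n-1$) gives
\[
|S_r\cap\{f\ge1\}|\le C\exp\big(-c\|f\|_{W^{1,p}(S_r)}^{-p'}\big).
\]
So $|S_r\cap\{z>h_i\}|\le C\exp(-c2^{i/2}h)$. We apply H\"older's inequality on each set $\{h_i<z\le h_{i+1}\}$ and sum. By Lemma \ref{flux},
\[
\widetilde\D(1,h)\le C\int_{S_r\cap\{z>h\}}G^{p-1}\le Ce^{-ch}.
\]

Given $\kappa>0$, take $j$ large, $k=\kappa$ and $h=\kappa/\omega_j$. Then
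\[
\D(2^j,2\kappa)\le C2^{j(n-p)}e^{-c\kappa/\omega_j}.
\]
Since $\sum\omega_j<\infty$, we have $\liminf j\omega_j=0$. The right-hand side therefore tends to zero along a subsequence. So $\E=0$ a.e. on $\{w>2\kappa\}$ for every $\kappa>0$, which proves (i).

\medskip
\noindent{\bf Step 4: A decay estimate in cases (ii) and (iii).}
We may now assume $p<n-1$. We claim that, for some $\ep>0$,
\begin{equation}\label{decay}
\widetilde\D(1,h)\le Ch^{-\ep}X.
\end{equation}
We may assume $X>0$. Put $d=(n-1)/(n-1-p)>1$, and let $\|\cdot\|_q$ be the quasi-norm of $L^q((1,2),dr)$. Recall that $\|\cdot\|_q^q$ is subadditive for $q\le1$. For $f$ as in \eqref{slice}, Sobolev's inequality on spheres gives
\begin{equation}\label{sob}
\big\|\,|S_r\cap\{f\ge1\}|\,\big\|_{1/d}\le C\Big(\int_{B_2}|\nabla f|^p\Big)^d.
\end{equation}
If $p\ge2$, then $|Dw|^p\le C\E$ in both cases. The approximation \eqref{approx} then shows that $\psi(w/h)\in W^{1,p}(B_2)$, with
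\begin{equation}\label{psi}
\int_{B_2}|\nabla\psi(w/h)|^p\le CXh^{1-p}.
\end{equation}
Define $\theta\le1$ by $1/\theta=1/p'+d/p$.

\smallskip
\emph{Case} (ii). Define $t$ by $t^{1-p}=Xh^{1-p}$. Cover $\{w>h\}$ by $\{w>h,\ z\le t\}$ and the sets $\{2^lt<z\le2^{l+1}t\}$, $l\ge0$. H\"older's inequality, \eqref{norm}, \eqref{sob} and \eqref{psi} give
\[
\Big\|\int_{S_r\cap\{w>h\}}G^{p-1}\Big\|_\theta^\theta\le C\sum_{l\ge0}(2^lt)^{\theta(1-d)/p'}.
\]
Here $(d-1)/p'=(p-1)/(n-1-p)\ge p-1$, and $t\ge1$. So Lemma \ref{flux} yields $\widetilde\D(1,h)\le Ct^{1-p}=Ch^{1-p}X$.

\smallskip
In case (iii), let $M_i(r)$ and $\Phi_i(r)$ be the integrals of $\E$ and $|J|$, respectively, over $S_r\cap\{h_i<w\le h_{i+1}\}$. We redefine $\Phi_i(r)=0$ for $r>3/2$. Note that $\|M_i\|_1\le h_iX$. By Lemma \ref{flux}, it suffices to prove
\begin{equation}\label{layer}
\|\Phi_i\|_q\le Ch_i^{-\ep}X\quad\text{for some fixed }q\in(0,1].
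\end{equation}

\smallskip
\emph{Case} (iii), $p\le2$. By \eqref{A3} and $|Dw|\le G$,
\[
|J|\le C\E^{1/p'},\qquad|Dw|^p\le C\E^{p/2}G^{p(2-p)/2}.
\]
Let $t=h_i/X$ and $f=\max\{\psi(w/h_i),\psi(z/t)\}$. Then $f\in W^{1,p}(B_2)$ equals one on $\{w>h_i\}$ and on $\{z\ge t\}$. By H\"older's inequality,
\[
\int_{B_2}|\nabla f|^p\le Ch_i^{-p}(h_iX)^{p/2}t^{1-p/2}+Ct^{1-p}\le C(X/h_i)^{p-1}.
\]
Since $\Phi_i\le CM_i^{1/p'}|S_r\cap\{w>h_i\}|^{1/p}$, we get from \eqref{sob} that
\[
\|\Phi_i\|_\theta\le C(h_iX)^{1/p'}(X/h_i)^{d/p'}.
\]
Condition \eqref{range} is equivalent to $(1+d)/p'\ge1$. As $X\le C$ and $d>1$, this proves \eqref{layer}.

\smallskip
\emph{Case} (iii), $p>2$. Put $\psi_i=\psi(w/h_i)$ and
\[
P(r)=\int_{S_r\cap\{w>h_i/2\}}z^{p-2},\qquad y(r)=\int_{S_r}\psi_i^2\frac{G^p}{z^2},\qquad Y(r)=\int_{B_r}\psi_i^2\frac{G^p}{z^2}.
\]
Define $t$ by $t^{1-p}=Xh_i^{1-p}$, and split $P$ according to the size of $z$ as in case (ii). This gives $\|P\|_{1/d}\le Ct^{p-2-(p-1)d}$. Condition \eqref{range} says that the exponent is at most $1-p$. Hence
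\begin{equation}\label{Pest}
\|P\|_{1/d}\le CXh_i^{1-p}.
\end{equation}
For any $N>0$, separating the sets $\{G\le Nz\}$ and $\{G>Nz\}$ gives
\begin{equation}\label{split}
\int_{S_r}\psi_i^2G^{p-2}\le N^{p-2}P(r)+N^{-2}y(r).
\end{equation}

To bound $Y$, let $\varphi\in W_0^{1,p}(B_2)$ be bounded. Test the supersolution $T_Lu$ with $\varphi^2/(1+T_Lu)$ and let $L\to\infty$. We obtain the Hardy inequality
\[
\int\varphi^2|Du|^p(1+u)^{-2}\le C\int|Du|^{p-2}|\nabla\varphi|^2,
\]
and the same holds for $v$.

Let $1\le a<b\le2$. On at least half of $(a,b)$ we have $P\le(2/(b-a))^d\|P\|_{1/d}$. Choose a radial $\Theta$ equal to one in $B_a$ and zero outside $B_b$, such that $|\nabla\Theta|\le2/(b-a)$ and $\nabla\Theta$ vanishes off these radii. Take $\varphi=\psi_i\Theta$. We have $z\ge1$ where $\psi_i>0$, and $\int_{B_2}G^{p-2}|\nabla\psi_i|^2\le CX/h_i$. Using \eqref{Pest}, and \eqref{split} with $N$ a large multiple of $1/(b-a)$, we find
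\[
Y(a)\le\tfrac12Y(b)+C(b-a)^{-p-d}X/h_i.
\]
By \eqref{norm}, $Y(2)<\infty$. The standard iteration lemma \cite[Lemma 6.1]{Gi} gives $Y(3/2)\le CX/h_i$.

Finally, $|J|\le C\E^{1/2}G^{(p-2)/2}$. We apply \eqref{split} with $N^p=h_i^{p-2}$. For $q=2/(1+d)$, H\"older's inequality gives
\[
\|\Phi_i\|_q\le C(h_iX)^{1/2}(N^{-2}X/h_i)^{1/2}=Ch_i^{-(p-2)/p}X.
\]
This proves \eqref{layer}, and hence \eqref{decay}.

\medskip
\noindent{\bf Step 5: Iteration towards infinity.}
Fix $h$ so that $Ch^{-\ep}\le2^{-n}$ in \eqref{decay}. Given $\kappa>0$, put $k_j=\kappa+h\sum_{i\ge j}\omega_i$. For large $j$ we may take $k=k_{j+1}$ in Step 2. Then \eqref{decay} and \eqref{norm} give
\[
\D(2^j,k_j)\le2^{-n}\D(2^{j+1},k_{j+1}),\qquad\D(2^{j+1},k_{j+1})\le C2^{j(n-p)}.
\]
Therefore $\D(2^j,k_j)=0$ for all large $j$. Since $k_j\to\kappa$ and $\kappa$ is arbitrary, $\E=0$ a.e. on $\{w>0\}$.
\end{proof}

\begin{corollary}
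Under the hypotheses of Theorem \ref{T3}, every solution $u$ of \eqref{P} is reachable in the sense of \cite{PV}. Moreover, $u\le\tilde u$ for every solution $\tilde u$ with datum $\tilde\sigma\ge\sigma$.
\end{corollary}

\begin{proof}
The only solution is the minimal one. Apply \cite[Theorem 3.10]{PV} and Proposition \ref{known}(ii).
\end{proof}

\section{Non-uniqueness for monotone operators}\label{S4}

From now on $1<p<n-1$. We write $x=(t,x')\in\RR\times\RR^{n-1}$ and
\[
m=n-1-p,\qquad\gamma=m/(p-1),\qquad\A_0(\xi)=|\xi|^{p-2}\xi.
\]
We first construct solutions of \eqref{P} that have a prescribed form in a tube around the $t$-axis. The tube has radius proportional to $\rho(t)$, and the solution has height about $\ell(t)$ in it.

\begin{lemma}\label{tube}
Let $\A=\nabla F(\xi)$ satisfy \eqref{A1}, where $F\in C^2(\RR^n\setminus\{0\})$ and
\begin{equation}\label{trace}
\sum_{i\ge1}F_{\xi_i\xi_i}\le C_0\sum_{i\ge2}F_{\xi_i\xi_i}.
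\end{equation}
Let $\rho>0$ and $g$ be smooth functions on $\RR$, with $|g|\le1$. Let $\ell$ be locally the minimum of two smooth positive functions $\tilde\ell$, and concave near each point where $g\ge0$. Assume that
\begin{gather}
|\rho'|+\rho|\rho''|+\rho|g'|+\rho^2|g''|\le C_0,\qquad\rho|\tilde\ell'|+\rho^2|\tilde\ell''|\le C_0\tilde\ell,\label{slow}\\
\int_{\rho(t)}^\infty\Big(r^{p-n}\int_{t-r}^{t+r}\ell^{p-1}\rho^m\Big)^{\frac1{p-1}}\frac{dr}r\le C_0\,\ell(t),\qquad t\in\RR.\label{thin}
\end{gather}
Then there are constants $\delta\in(0,1/4)$ and $C$, depending only on $n,p,\alpha,\beta,C_0$, and a continuous solution $v\in W^{1,p}_{\rm loc}(\RR^n)$ of \eqref{P} for some $\sigma\ll\capp$, with the following properties. Here $s=|x'|/(\delta\rho(t))$.

{\rm (a)} $\ell/2\le v\le\ell$ and $|\nabla v|\le C\ell/\rho$ in $\{s<2\}$.

{\rm (b)} $v=\ell(t)$ if $s<1$ and $g(t)=1$.

{\rm (c)} $|\nabla_{x'}v|\ge\max\{|\partial_tv|,\ell/\rho\}$ in the shell $\Sigma=\{1<s<2\}$.

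{\rm (d)} If $\A=\A_0$, then $\sigma\ge C^{-1}\ell^{p-1}\rho^{-p}\,dx$ in $\Sigma$.
\end{lemma}

\begin{proof}
For small $\ep,\tau>0$, put $z=|x'|/(\ep\rho(t))$ and
\[
V=\min\{\ell,\ \ell(1+\tau^2g-z^2)\}\quad\text{in }\{z<1/2\}.
\]
Let $Q=\tilde\ell(1+\tau^2g-z^2)$, and let $\Pi$ be the projection onto the $x'$ variables. By \eqref{slow},
\begin{equation}\label{hess}
D^2Q=-\frac{2\tilde\ell}{\ep^2\rho^2}\big(\Pi+O(\ep)\big).
\end{equation}
Since $D^2F\ge0$, condition \eqref{trace} gives $\dv\A(\nabla Q)\le0$ off the axis when $\ep$ is small. The axis has codimension at least two and $\A(\nabla Q)$ is locally bounded, so $Q$ is a supersolution. A concave function of $t$ is also a supersolution, and the first entry in $V$ is inactive where $g<0$. Hence $V$ is a supersolution.

Let $\nu$ be the measure $\ell^{p-1}(\ep\rho)^m\,dt$ on the axis. By \eqref{slow}, $\ell$ and $\rho$ are comparable to $\ell(t)$ and $\rho(t)$ within distance $c\rho(t)$ of $t$. Larger radii in $\W\nu$ are controlled by \eqref{thin}. Thus
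\[
\W\nu\approx\ell z^{-\gamma}\quad\text{in }\{0<z\le1/2\},
\]
with constants independent of $\ep$.

Let $Z$ solve \eqref{P} with datum $c_1\nu$. It is $\A$-harmonic off the axis. By Proposition \ref{known}(i), we can choose $c_1$ so that $Z\le\ell/2$ for $1/4\le z\le1/2$. We then choose $\tau<1/8$ so that $Z>\ell$ for $z\le2\tau$. Both choices are independent of $\ep$.

Put $v=\min\{V,Z\}$ in $\{z<1/2\}$, and $v=Z$ elsewhere. Since $V>\ell/2$, we have $v=Z$ for $z\ge1/4$. Also $v=V$ for $z\le2\tau$. So $v$ is a continuous supersolution in $\RR^n$, and $v\le Z$ gives the condition at infinity.

Take $\delta=\ep\tau$. Then (a) and (b) are clear. In $\Sigma$ we have $|\nabla_{x'}v|\ge2\tau\ell/(\ep\rho)$, while $|\partial_tv|\le C\ell/\rho$ with $C$ independent of $\ep$. This gives (c) for small $\ep$. Property (d) follows from \eqref{hess}, (a) and (c).
\end{proof}

\begin{theorem}\label{T4}
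Let $1<p<n-1$. There are an operator $\A$ satisfying \eqref{A1} and a measure $\ll\capp$ for which \eqref{P} has more than one solution. If $2\le p<n-2$, then $\A$ can be chosen to satisfy \eqref{A2}.
\end{theorem}

\begin{proof}
Let $\rho=(1+t^2)^{1/4}$ and $g=-1$, and let $\ep>0$ be small. We choose $\ell$ and an increasing function $I$ as follows:
\[
\begin{array}{lll}
\ell=1,&I=\ep\arctan t&\text{for the first assertion},\\[2pt]
\ell=\rho^{1/(p-1)},&I=\ep\int_0^t\rho^m&\text{for the second, where }m>1.
\end{array}
\]
Condition \eqref{slow} is clear. Condition \eqref{thin} follows from $\rho(t')\le\rho(t)+|t-t'|^{1/2}$; in the second case this uses $m>1$. In both cases,
\begin{equation}\label{Ibound}
0<I'\le C\ep\,\ell^{p-1}\rho^m,\qquad|I|\le C\ep\,\ell^{p-1}\rho^{m+1}.
\end{equation}
Let $v,\sigma$ be given by Lemma \ref{tube} for $\A_0$.

Put $r=|x'|$, $\varsigma=2s-3$ and $\Psi=(1-\varsigma^2)_+$. Define
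\[
w=\ep\Psi^2,\qquad J=r^{2-n}\Psi\,\Big(\partial_r(I\varsigma),\ -\partial_t(I\varsigma)\frac{x'}r\Big).
\]
Both are continuous and vanish outside $\Sigma$. In $\Sigma$, a direct computation gives
\[
\dv J=\frac{4\varsigma^2I'}{\delta\rho\,r^{n-2}},\qquad J\cdot\nabla w=2\ep\Psi^2\dv J,\qquad|\nabla w|\le C\ep\frac{|\varsigma|\Psi}\rho.
\]
By \eqref{Ibound} and Lemma \ref{tube}(c), (d), for small $\ep$ we have
\[
0\le\dv J\le\sigma,\qquad|J|\le C\ep|\nabla v|^{p-1},\qquad|\nabla w|\le C\ep|\nabla v|.
\]
The function $e=\min\{\ep,\ J\cdot\nabla w/(2|\nabla w|^p)\}$ is positive a.e. in $\Sigma$. In the second case it is bounded below by a positive constant, since $I'=\ep\rho^m$ and $p\ge2$.

We now construct $\A$ so that
\begin{equation}\label{interp}
\A(x,\nabla v)=\A_0(\nabla v),\qquad\A(x,\nabla v+\nabla w)=\A_0(\nabla v)+J.
\end{equation}
Outside $\Sigma$, put $\A=\A_0$. Fix $x\in\Sigma$ with $e(x)>0$, and write $\xi_0=\nabla v(x)$ and $\zeta=\nabla w(x)$. After scaling, we may assume $|\xi_0|=1$. Let
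\[
B(\xi)=\frac{|\xi|^p-1}p-\xi_0\cdot(\xi-\xi_0),\qquad\A_1(\xi)=\xi_0+\vartheta(B(\xi))\big(\A_0(\xi)-\xi_0\big),
\]
where $\vartheta$ is smooth and nondecreasing, with $\vartheta=0$ on $[0,c]$ and $\vartheta=1$ on $[2c,\infty)$. Then $\A_1$ is the gradient of a convex function, and $\A_1=\xi_0$ near $\xi_0$. For a small $c=c(n,p)$, we have $\A_1=\A_0$ outside $B(\xi_0,1/4)$ and $|\A_1-\A_0|\le\frac14|\xi|^{p-1}$.

The vector $J'=J-e\A_0(\zeta)$ satisfies $J'\cdot\zeta>0$. Let $T$ be smooth, bounded and nondecreasing, with $T(0)=0$ and $T(1)=1$. Let $\chi\in C_0^\infty(B_{1/2})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Define
\[
\A(x,\xi)=\A_1(\xi)+\chi(\xi-\xi_0)\Big[e\A_0(\xi-\xi_0)+T\Big(\frac{(\xi-\xi_0)\cdot J'}{\zeta\cdot J'}\Big)J'\Big].
\]
For small $\ep$, \eqref{interp} holds. The bracket is monotone in $\xi$, and it is $O(\ep)$ on the support of the cutoff. Hence $|\A-\A_0|\le\frac12|\xi|^{p-1}$.

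As a quadratic form, $D_\xi\A$ is at least $ce|\xi-\xi_0|^{p-2}$ in $B(\xi_0,1/4)$ and at least $c|\xi|^{p-2}$ elsewhere. Integration along segments gives \eqref{A1}, and also \eqref{A2} in the second case.

By \eqref{interp}, $v$ solves \eqref{P} for $\A$ with datum $\sigma$. The function $u=v+w\le2v$ solves it with datum $\sigma'=\sigma-\dv J$, and $0\le\sigma'\le\sigma$. By Proposition \ref{known}(ii), the minimal solution with datum $\sigma'$ lies below $v$. It is therefore different from $u$.
\end{proof}

\section{Non-uniqueness for uniformly elliptic variational operators}\label{S5}

\begin{theorem}\label{T5}
Let $1<p<2-2/n$ and $\ep>0$. There is an even function $F\in C^1(\RR^n)\cap C^\infty(\RR^n\setminus\{0\})$ such that
\[
c|\xi|^{p-2}I\le D^2F(\xi)\le C|\xi|^{p-2}I,\qquad\big|\nabla F(\xi)-|\xi|^{p-2}\xi\big|\le\ep|\xi|^{p-1},
\]
for some $c,C>0$, and there is a measure $\sigma\ll\capp$, for which \eqref{P} with $\A=\nabla F$ has two different locally bounded solutions. In particular, this $\A$ satisfies \eqref{A3}.
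\end{theorem}

The first solution $v$ will be constant on long pieces of a tube, joined by linear ramps. Since $p<2$, the flat pieces conduct the difference of two solutions very well, while the steep wall of the tube insulates it. We make $F$ stiff at the slopes of the ramps. As a result, the difference needs to grow only by a fixed factor across each ramp, whereas $v$ grows by a much larger factor $\Lambda$.

\begin{proof}
The hypothesis implies $n\ge3$ and is equivalent to $m(2-p)>p(p-1)$. So $\gamma>1$, and we can fix $b$ with
\begin{equation}\label{b}
\frac{p-1}m<(m+1)b<\frac{2-p}p.
\end{equation}
We shall choose three large parameters, in this order: $\Lambda$ (a power of $2$), $K$, and $j_0$. Constants $c,C$ are independent of all three. Constants $C_\Lambda$ may depend on $\Lambda$, but not on $K$ or $j_0$.

\medskip
\noindent{\bf Step 1: The operator.}
Let $\chi\in C_0^\infty(B_{1/10})$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_{1/20}$. Let $\theta(\zeta)=(|\zeta|^2+K^{-2})^{1/2}$. For a small $\eta=\eta(n,p,\ep)>0$, put
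\[
F(\xi)=\frac{|\xi|^p}p+\eta\sum_{k\in\mathbb Z}\sum_\pm2^{kp}(\chi\theta)(2^{-k}\xi\mp e_1),\qquad\A=\nabla F.
\]
The summands have disjoint supports, and $F(2\xi)=2^pF(\xi)$. Uniformly in $K$, we have $|\nabla(\chi\theta)|\le C$ and $D^2(\chi\theta)=\chi D^2\theta+O(1)$. The matrix $D^2\theta$ has $n-1$ eigenvalues equal to $1/\theta\le K$, and one in $(0,1/\theta]$. It follows that
\[
c|\xi|^{p-2}I\le D^2F\le CK|\xi|^{p-2}I,\qquad|\A-\A_0|\le C\eta|\xi|^{p-1}.
\]
Moreover, \eqref{A1} and \eqref{trace} hold with constants independent of $K$.

The increment $J=\A(\xi+\zeta)-\A(\xi)$ satisfies
\begin{align}
J\cdot\zeta&\ge c(|\xi|+|\zeta|)^{p-2}|\zeta|^2,\label{J1}\\
|J|^2&\le CK|\xi|^{p-2}J\cdot\zeta,\label{J2}\\
|J|^2&\le C|\xi|^{p-2}J\cdot\zeta&&\text{if }|(\xi_2,\dots,\xi_n)|\ge|\xi_1|,\label{J3}\\
J\cdot\zeta&\ge c|\xi|^{p-2}\min\{K|\zeta|^2,|\xi||\zeta|\}&&\text{if }\xi=\pm2^ke_1.\label{J4}
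\end{align}
The first two inequalities hold because $J=M\zeta$ with the symmetric matrix $M=\int_0^1D^2F(\xi+\tau\zeta)\,d\tau$. For \eqref{J3}, note that $\A=\A_0$ on $B(\xi,|\xi|/4)$; for $|\zeta|\ge|\xi|/4$, use $|J|\le C|\zeta|^{p-1}$ and \eqref{J1}. For \eqref{J4}, scale to $\xi=\pm e_1$. Then $J\cdot\zeta\ge\eta|\zeta|^2/\theta(\zeta)$ for $|\zeta|\le1/20$, and \eqref{J1} covers larger $\zeta$.

\medskip
\noindent{\bf Step 2: The first solution.}
For $j\ge j_0$, put
\[
H_j=\Lambda^j,\quad R_j=H_j^2,\quad t_j=H_j^{2+mb},\quad r_j=H_j^{2-b},\quad y_j=\frac{|t|-t_j}{R_j}.
\]
Then
\begin{equation}\label{scales}
r_j^mt_j=R_j^{m+1},\qquad r_j=t_j^a\quad\text{with }a=\frac{2-b}{2+mb}\in(0,1).
\end{equation}
We call the set $\{-4\le y_j\le\Lambda+4\}$ the $j$-th junction. For large $j_0$, its length is negligible compared with $t_j$.

Fix smooth functions $\lambda,g_0,\varphi$ on $\RR$, whose first two derivatives are bounded independently of $\Lambda$, such that:
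\begin{itemize}
\item $0\le\lambda'\le1$, $\lambda(y)=1$ for $y\le0$, and $\lambda(y)=y$ for $y\ge2$;
\item $|g_0|\le1$, $g_0<0$ on $[0,2]$, and $g_0=1$ outside $(-1,3)$;
\item $0\le\varphi\le1$, $\varphi=1$ on $[-3,\Lambda+3]$, and $\varphi$ is supported in $(-4,\Lambda+4)$.
\end{itemize}
Let $\ell=H_{j_0}$ for $|t|\le t_{j_0}$, and
\[
\ell=H_j\min\{\lambda(y_j),\Lambda\}\quad\text{for }t_j\le|t|\le t_{j+1}.
\]
Let $\rho_0=(t^2+t_{j_0}^2)^{a/2}$. Outside the junctions, put $g=1$ and $\rho=\rho_0$. On the $j$-th junction, put
\[
g=g_0(y_j),\qquad\rho=\big(1-\varphi(y_j)^2\big)\rho_0+\varphi(y_j)^2R_j.
\]
For large $j_0$ we have $\rho_0\le R_j$ for $|t|\le2t_j$. So \eqref{slow} holds with a constant independent of the three parameters. Also, $\ell$ is concave near each point where $g\ge0$.

We check \eqref{thin}. Put $T=\max\{|t|,t_{j_0}\}$. By \eqref{scales},
\[
\int_{-t_j}^{t_j}\ell^{p-1}\rho^m\le C_\Lambda H_j^{p-1}R_j^{m+1}.
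\]
So the radii $r\ge T/10$ contribute at most
\[
C_\Lambda\sum_{j\ge j_0}H_j\Big(\frac{R_j}{t_j}\Big)^{\frac{m+1}{p-1}}=C_\Lambda\sum_{j\ge j_0}H_j^{1-\gamma(m+1)b}.
\]
By \eqref{b}, this is at most $1\le\ell(t)$ for large $j_0$.

Within distance $T/10$ of $t$ there is at most one junction, and $\rho_0\approx\rho_0(t)$. If there is none, the remaining radii contribute at most $C\ell(t)$. Otherwise let $R=R_j$ correspond to that junction. For $|t'-t|\le r\le T/10$,
\[
\ell(t')\le\ell(t)(1+r/R),\qquad\rho(t')\le C\rho(t)+C\min\{r^2/R,R\}.
\]
The remaining radii therefore contribute at most
\[
C\ell(t)\int_{\rho(t)}^\infty\Big(1+\frac rR\Big)\Big(\frac{\rho(t)}r+\min\Big\{\frac rR,\frac Rr\Big\}\Big)^\gamma\frac{dr}r\le C\ell(t),
\]
because $\gamma>1$ and $\rho(t)\le R$.

Lemma \ref{tube} now gives $v$ and $\sigma$, with $\delta$ and $C$ independent of the three parameters. By part (b) of the lemma,
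\[
\begin{array}{ll}
\nabla v=\pm\Lambda^{-j}e_1&\text{on the ramps }\{3<y_j<\Lambda,\ s<1\},\\[2pt]
\nabla v=0&\text{on the plateaus }\{y_j>\Lambda,\ y_{j+1}<-1,\ s<1\}.
\end{array}
\]
Since $\Lambda$ is a power of $2$, \eqref{J4} applies on the ramps.

\medskip
\noindent{\bf Step 3: Approximations to the second solution.}
The function $2v$ has Riesz measure $2^{p-1}\sigma\ge\sigma$. For $N>j_0$, let
\[
\Omega_N=\{y_N<3,\ |x'|<t_N\}.
\]
Let $u_N$ be the weak solution of $-\dv\A(\nabla u_N)=\sigma$ in $\Omega_N$ with $u_N-2v\in W_0^{1,p}(\Omega_N)$, extended by $2v$ outside. The comparison principle gives $v\le u_{N+1}\le u_N\le2v$. By Proposition \ref{known}(iv), $u=\lim u_N$ agrees a.e. with a solution of \eqref{P}. It remains to show that $u\ne v$.

Fix $N$, and put
\[
w=u_N-v+1/N,\qquad J=\A(\nabla u_N)-\A(\nabla v),\qquad U_j=\{3<y_j<5,\ s<1\}.
\]
We shall find a constant $A>1$, independent of $N$ and of the three parameters, such that
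\begin{equation}\label{ind}
|U_j\cap\{w<A^j\}|\le R_j^n/K,\qquad j_0\le j\le N.
\end{equation}
For large $K$ we have $R_{j_0}^n/K<|U_{j_0}|$. Letting $N\to\infty$ in \eqref{ind} then gives $u-v\ge A^{j_0}$ on a set of positive measure.

We take $\Lambda\ge2A$ and argue by downward induction. For $j=N$, the set in \eqref{ind} is empty, since $w\ge v\ge H_N/2\ge A^N$ on $U_N$.

\medskip
\noindent{\bf Step 4: A logarithmic estimate.}
Suppose that \eqref{ind} holds for some $j>j_0$. Put $k=A^j$ and
\[
f=\log^+(k/w),\qquad\Gamma_j=H_j^{p-2}R_j^{m+1},\qquad\phi=\min\{1,(2-s)_+\}\min\{1,(5-y_j)_+\}.
\]
The function $\phi^2(1/w-1/k)_+$ vanishes outside $\Omega_N$; for $j=N$ this follows from Lemma \ref{tube}(a). So we may use it to test $\dv J=0$.

We apply the Cauchy--Schwarz inequality, using \eqref{J3} and Lemma \ref{tube}(c) in the shell, and \eqref{J2} in $U_j$. This gives
\[
\int_{\{w<k\}}\phi^2\frac{J\cdot\nabla w}{w^2}\le C\int_0^{t_j+5R_j}\ell^{p-2}\rho^m\,dt+CK\,\Gamma_jR_j^{-n}|U_j\cap\{w<k\}|.
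\]
By \eqref{scales}, the part of the first integral outside the junctions is at most $C\sum_{i\le j}\Gamma_i$. The junctions contribute at most $C\Gamma_j+C\Lambda\sum_{i<j}\Gamma_i$. Since $\Gamma_{i+1}\ge\Lambda^2\Gamma_i$, the induction hypothesis yields
\begin{equation}\label{log}
\int_{\{y_j<4,\ s<1,\ w<k\}}\frac{J\cdot\nabla w}{w^2}\le C\Gamma_j.
\end{equation}
On $\{w<k\}$ we have $|\nabla w|=w|\nabla f|\le k|\nabla f|$. As $p<2$, \eqref{J1} gives
\begin{equation}\label{low}
\frac{J\cdot\nabla w}{w^2}\ge c(|\nabla v|+k|\nabla f|)^{p-2}|\nabla f|^2.
\end{equation}

\medskip
\noindent{\bf Step 5: From $U_j$ to $U_{j-1}$.}
We work in $\{t>0\}$; the other half-space is treated in the same way. Let $\bar f(t)$ be the mean of $f(t,\cdot)$ over $\{|x'|<\delta\rho(t)\}$. Differentiating along the curves $x'=\rho(t)z$, and using $|\rho'|\le C$, we get
\begin{equation}\label{mean}
|\bar f(t'')-\bar f(t')|\le C\int_{\{t'<t<t'',\ s<1\}}|\nabla f|\,\rho^{1-n}\,dx.
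\end{equation}
We follow $\bar f$ through three consecutive parts of the tube.

\smallskip
\emph{The cylinder $\{-1<y_j<4,\ s<1\}$.} Here $\rho=R_j$ and $|\nabla v|\le CH_j/R_j$, and we have $k\le H_j$. Put $q=R_j|\nabla f|$. By \eqref{log} and \eqref{low}, the mean of $(1+q)^{p-2}q^2$ is at most $C$. Hence the mean of $q$ is at most $C$.

For large $K$, \eqref{ind} shows that $f=0$ on at least half of the part where $3<y_j<4$. Poincar\'e's inequality and \eqref{mean} then give
\[
\bar f(t_j-R_j)\le C_1,
\]
with $C_1$ independent of $A$, $N$ and the three parameters. We set $A=e^{C_1+4}$.

\smallskip
\emph{The plateau $\{y_{j-1}>\Lambda,\ y_j<-1,\ s<1\}$.} Here $\nabla v=0$, so \eqref{log} and \eqref{low} give $\int|\nabla f|^p\le Ck^{2-p}\Gamma_j$. The plateau has length at most $t_j$, and $\rho\ge r_j/C_\Lambda$ on it. By \eqref{mean}, H\"older's inequality and \eqref{scales}, the oscillation of $\bar f$ on the plateau satisfies
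\[
(\operatorname{osc}\bar f)^p\le C_\Lambda k^{2-p}\Gamma_jt_j^{p-1}r_j^{1-n}=C_\Lambda\big[A^{2-p}\Lambda^{p(m+1)b-(2-p)}\big]^j.
\]
By \eqref{b}, we can fix $\Lambda$ so large that the bracket is less than one. For large $j_0$, the oscillation is then at most $1$.

\smallskip
\emph{The ramp $\{3<y_{j-1}<\Lambda,\ s<1\}$.} This is a circular cylinder containing the part of $U_{j-1}$ in $\{t>0\}$. Rescale it by the factor $1/R_{j-1}$, and let $q$ be the length of the gradient of the rescaled $f$. By \eqref{log} and \eqref{J4},
\[
\int\min\{Kq^2,\ H_{j-1}q/k\}\le C_\Lambda.
\]
Since $k/H_{j-1}\le\Lambda2^{-j}$, we can write $q=q_1+q_2$ with $q_1,q_2\ge0$ and
\[
\int q_1^2\le C_\Lambda/K,\qquad\int q_2\le C_\Lambda2^{-j}.
\]
For large $K$ and $j_0$, \eqref{mean} shows that $\bar f\le C_1+2$ on the ramp. Hence the mean of $f$ over the ramp is at most $C_1+2$.

The ramp is convex. So $f$ differs from its mean by at most $C_\Lambda(\mathbf I_1q_1+\mathbf I_1q_2)$, where $\mathbf I_1$ is the Riesz potential \cite[Lemma 7.16]{GT}. This operator maps $L^2$ to $L^{2n/(n-2)}$, and $L^1$ to $L^1$ on bounded sets. Thus, in the rescaled ramp,
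\[
|\{f>C_1+4\}|\le C_\Lambda\big(K^{-\frac n{n-2}}+2^{-j}\big).
\]
Choosing first $K$ and then $j_0$ large, we make this at most $1/(2K)$.

Finally, $\{f>C_1+4\}=\{w<A^{j-1}\}$. Adding the contributions of the two half-spaces, we obtain \eqref{ind} for $j-1$. This completes the induction and the proof.
\end{proof}

\noindent{\bf Remark.} The solution $u$ in Theorem \ref{T5} is not minimal, and so it is not reachable. By \cite[Theorems 3.12 and 3.16]{PV}, the measure in this example is infinite, and the solutions do not tend to zero at infinity. Those results therefore cannot be extended to all measures $\sigma\ll\capp$, even for smooth operators independent of $x$.

\end{document}
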